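\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}

\title{Random Reed--Solomon Codes Are Product-Expanding over Polynomial-Sized Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Reed--Solomon codes with random evaluation points are product-expanding, at every rate and in every dimension, over prime fields of polynomial size. Specifically, fix $t\ge2$ and $\eps>0$. Over a prime field of size $O(n^{t-1}\log n)$, with high probability, $t$ independent random Reed--Solomon codes of length $n$ and rate between $\eps$ and $1-\eps$ have constant product expansion, and so do their duals. The evaluation points may even be sampled from any prescribed set that is a large constant factor bigger than $n$. The previous result for random evaluation points, due to Li, Li, and Liu (2026), needs exponentially large fields. For $t=2$, we obtain the Polishchuk--Spielman bivariate testing theorem at all rates, for almost all grids, over fields of size $O(n\log n)$.

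Our approach comes from the work of Con, Guo, Li, and Zhang (2024) on insertions and deletions. There, slack in the parameters pays for a bank of unexposed evaluation points, and every failure is charged to one of $2^{O(n)}$ certificates. Product expansion has $2^{\Theta(n^t)}$ failure patterns, which is far too many for that argument. We show that every failure produces an algebraic curve of small genus through many grid points, and we use a differential equation to give each such curve a certificate of $O(n)$ bits.
\end{abstract}

\section{Introduction}

Many constructions in coding theory assemble a large code from copies of a small one, and derive global properties of the former from an expansion property of the latter. A frequent choice of small code is a tensor product, and the relevant property is then \emph{product expansion}. Informally, whenever an array is a sum of codewords placed on axis-parallel lines, it should be such a sum with about as few lines as its Hamming weight allows.

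For one code, this is just large minimum distance. For two codes, it is agreement testability of their tensor product \cite{KP22}, a property that goes back to the bivariate test of Polishchuk and Spielman \cite{PS94}. Product expansion underlies good quantum LDPC codes \cite{PK22,DHLV23}, quantum locally testable codes \cite{DLV24,GJ26,CHLT26}, quantum codes with transversal non-Clifford gates \cite{GG25,LLL26}, and private PCPs \cite{BV26}.

These applications often make two further demands. The duals of the codes should expand as well, so high rates cannot be avoided. The codes should also behave well under coordinate-wise multiplication. Reed--Solomon codes are the natural candidates, but at high rates their product expansion depends on the evaluation points. Random points are known to work over exponentially large fields. In this work we show that prime fields of polynomial size suffice.

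\subsection{Previous works}

\paragraph{Product expansion.} Let $A=A_1\times\dots\times A_t$, where each $A_s$ has $n$ elements. A \emph{line in direction $s$} is obtained by fixing all coordinates except the $s$-th. For a linear code $C\subseteq\F_q^{A_s}$, let $C^{(s)}$ be the space of words $a\in\F_q^A$ whose restriction to every line in direction $s$ lies in $C$. Let $|a|_s$ be the number of these lines on which $a$ is nonzero, and let $|a|$ be the Hamming weight.

\begin{defn}[Product expansion \cite{KP22}]
Linear codes $C_s\subseteq\F_q^{A_s}$, $s=1,\dots,t$, are \emph{$\rho$-product-expanding} if every word $c$ of
$\boxplus_s C_s:=C_1^{(1)}+\dots+C_t^{(t)}$ can be written as $c=\sum_s a_s$ with $a_s\in C_s^{(s)}$ and
\[
\rho n\sum_s|a_s|_s\le|c|.
\]
\end{defn}

Two random linear codes are product-expanding \cite{KP22,DHLV23}. Kalachev and Panteleev extended this to any number of codes over very large fields.

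\begin{thm}[\cite{KP25}]
For all $R_1,\dots,R_t\in(0,1)$ there is $\rho>0$ such that random linear codes over $\F_{2^a}$ of length $n$ and dimensions $k_s\le R_sn$ are $\rho$-product-expanding with probability at least $1-n^t2^{n^t-a+1}$.
\end{thm}

Chattopadhyay, Ringach, and Spooner \cite{CRS26} treat random linear codes over prime fields whose size grows with $n$. These codes have no multiplicative structure.

\paragraph{Product expansion of Reed--Solomon codes.}
\begin{defn}[Reed--Solomon code]
For $A\subseteq\F_q$ and $0\le k\le|A|$, let
$\RS_k(A)=\{(f(\alpha))_{\alpha\in A}: f\in\F_q[X],\ \deg f<k\}$.
Multiplying its coordinates by nonzero scalars gives a \emph{generalized Reed--Solomon (GRS) code} on $A$.
\end{defn}

Two RS codes whose rates sum to less than $1$ are product-expanding \cite{PS94,KP22}. At higher rates this can fail, for example when $A_1=A_2$ (see the remark in Section~\ref{sec:prelim}). Two ways around the obstruction are known.

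The first is to choose special evaluation sets. Bafna and Vyas \cite{BV26} handled two codes on groups of roots of unity of coprime orders. Gay and Jeronimo \cite{GJ26} and Chen, Huang, Liu, and Tang \cite{CHLT26} handled any number of codes on certain such groups; see also the conjecture in \cite{BLN26}. A field containing groups of pairwise coprime orders $n_1,\dots,n_t$ has more than $n_1\cdots n_t$ elements. These results say nothing about typical evaluation sets.

The second is to choose the points at random. Golowich and Guruswami \cite{GG25} proved a weaker expansion bound for random puncturings of tensor RS codes. Li, Li, and Liu \cite{LLL26} then proved constant product expansion for random RS codes and their duals, which is the result closest to ours. Both works need fields of size exponential in $n$; see the recent summary in \cite{DH26}. To our knowledge, no subexponential field size was known for random RS codes of high rate, even for $t=2$.

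\paragraph{Random Reed--Solomon codes over small alphabets.}
Exponential field sizes have been removed for other properties. Guo and Zhang \cite{GZ23} and Alrabiah, Guruswami, and Li \cite{AGL24} did so for list decoding. Building on them, Con, Guo, Li, and Zhang \cite{CGLZ24} did so for insertions and deletions. Their argument, with its bank of variables and its $2^{O(n)}$ certificates, is our starting point.

\subsection{Our results}

\begin{thm}[Informal, Details in Theorem~\ref{thm:main}]\label{thm:informal}
Fix $t\ge2$ and $\eps>0$. There is $\rho>0$ such that, for large $n$ and every prime $p\le 2^n$ with $p/\log_2p\ge n^{t-1}$, with high probability, $t$ independent random RS codes over $\F_p$ of length $n$ and rate at most $1-\eps$ are $\rho$-product-expanding.
\end{thm}

Primes $p=O(n^{t-1}\log n)$ meet the condition. So the alphabet is smaller than the block length $n^t$ of the tensor code, and hence smaller than any field containing coprime groups of order about $n$. For $t=2$ it is within a logarithmic factor of the trivial bound $q\ge n$.

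The detailed theorem gives more. One random choice works for all GRS codes of rate at most $1-\eps$ at once, and so for the duals too when the rates are at least $\eps$. The first evaluation set can be arbitrary. The others can be drawn from any sets of size at least $\mu n$, for a constant $\mu$. For example, they may all be drawn from one multiplicative subgroup.

For $t=2$ this yields the bivariate test at all rates. Suppose $c_1\in C_1^{(1)}$ and $c_2\in C_2^{(2)}$ differ in $\beta n^2$ positions, and decompose $c_1-c_2=a_1+a_2$. Then $c_1-a_1=c_2+a_2$ lies in $C_1\otimes C_2$, and it is reached from $c_1$ and $c_2$ by changing at most $\beta n/\rho$ lines in total.

Our theorem needs large characteristic. In particular, it does not cover the binary extension fields used in \cite{GJ26,CHLT26}.

\subsection{Proof overview}

\paragraph{Warmup: exponential alphabet size.}
Take $C_s=\RS_{\eps n}(A_s)^\perp$. The words of $\boxplus_sC_s$ are the linear dependencies among the values of low-degree polynomials on the grid $A$. Call $M\subseteq A$ \emph{sparse} if it contains a small fraction of every line. We show in Section~\ref{sec:decomp} that product expansion follows once low-degree polynomials can take arbitrary values on every sparse set. For one set $M$, this says that a rectangular matrix in the evaluation points has full rank. The Schwartz--Zippel lemma and a union bound over all $M$, as in \cite{KP25}, require $q$ to be exponential.

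\paragraph{Slackness and certificates.}
In \cite{CGLZ24}, the matrices have $\Omega(n)$ spare rows, so a \emph{bank} of variables can be set aside. A rank failure then forces $\Omega(n)$ evaluation points into small sets. For a fixed certificate of failure, this has probability $(O(n)/q)^{\Omega(n)}$, which beats a union bound over $2^{O(n)}$ certificates and patterns.

We aim for the same estimate. However, there are $2^{\Theta(n^t)}$ sparse sets and only $tn$ evaluation points, so no amplification can pay for the sets. Our certificate must not mention $M$.

\paragraph{From sparse sets to curves.}
Suppose a sparse set $M$ supports a dependency. We consider the common zeros of all polynomials of degree at most $D$ that vanish on $M$, for several widely separated values of $D$. Some components persist between two consecutive values, and they contain many points of $M$. Induction on $t$ excludes components of dimension two or more. What remains is a curve of degree $\delta$ and genus $g\ll n\delta$ that contains $\Omega(n\delta)$ grid points. We call a grid without such curves \emph{evasive}.

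\paragraph{Polynomial alphabet size.}
Such a curve has slack: it still contains $\Omega(n\delta)$ grid points after $\Omega(n)$ elements of one set $A_s$ are moved to a bank. We adapt the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang, and Zheng \cite{BCPZZ26} from polynomials to curves. It gives differential equations of bounded order that every such curve satisfies, and that do not depend on the bank.

As in Kopparty's work \cite{Kop15}, a few initial values determine a solution up to order $p$. About $n^t/p$ sets of initial values therefore pin down the curve. They take $O(n)$ bits, and they form our certificate. Once the curve is fixed, each banked point must land in a set of size $O(n)$, and the desired estimate follows.

\subsection{Future research directions}

\begin{enumerate}
\item \emph{Small characteristic.} Section~\ref{sec:evasive} holds over every finite field. Are random grids over $\F_{2^a}$ evasive when $a=O(\log n)$?
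\item \emph{Linear alphabet size.} We use the bound $p\ge n^{t-1}\log q$ mainly to keep certificates short. Do prime fields of size $O_{t,\eps}(n)$ suffice?
\item \emph{The expansion constant.} We have not optimized $\rho$. What is its true dependence on $t$ and $\eps$?
\end{enumerate}

\section{Notation and Preliminaries}\label{sec:prelim}

Write $[t]=\{1,\dots,t\}$. Logarithms are in base $2$. The field $\F_q$ has characteristic $p$ and algebraic closure $\Fb$. Degree means total degree unless a variable is named. A \emph{grid} is a product $A=A_1\times\dots\times A_t$ of $n$-element subsets of $\F_q$. For $I\subseteq[t]$, its \emph{subgrid} $A_I$ is $\prod_{s\in I}A_s$.

Every GRS code of dimension $k$ on $A_s$ is a coordinate rescaling of $\RS_{n-k}(A_s)^\perp$, and rescaling does not affect product expansion. So we work with $C_s=\RS_{r_s}(A_s)^\perp$. Since $\boxplus_sC_s$ is the dual of $\bigotimes_s C_s^\perp$,
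\begin{equation}\label{eq:dual}
c\in\boxplus_sC_s\iff\sum_{w\in A}c(w)F(w)=0\ \text{ whenever }\deg_{X_s}F<r_s\text{ for all }s.
\end{equation}

\begin{rmk}
Let $t=2$ and $|A_1\cap A_2|\ge r_1+r_2$. By \eqref{eq:dual}, a nonzero word of $\boxplus_sC_s$ is supported on the diagonal $X_1=X_2$. A line meets the diagonal at most once, so $\rho\le1/n$. Some condition on the evaluation sets is thus necessary.
\end{rmk}

\begin{defn}
A set $M\subseteq A$ is \emph{$\theta$-sparse} if every line contains at most $\theta n$ of its points. It is \emph{$D$-independent} if every function $M\to\F_q$ is the restriction of a polynomial of degree at most $D$. A \emph{$D$-variety} is the common zero set in $\Fb^t$ of a family of polynomials of degree at most $D$.
\end{defn}

If $M$ is $D$-independent, we can choose \emph{Lagrange polynomials} $U_w$, $w\in M$, of degree at most $D$, with $U_w(w)=1$ and $U_w=0$ on $M\setminus\{w\}$. We put $U_*=1-\sum_wU_w$, which vanishes on $M$.

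\begin{lemma}\label{lem:cut}
A $D$-independent set $M$ is a $(D+1)$-variety.
\end{lemma}
\begin{proof}
The polynomials $U_*$ and $(X_s-w_s)U_w$ vanish on $M$. Let $z\notin M$. If $U_*(z)=0$, then $U_w(z)\ne0$ for some $w$, and $z_s\ne w_s$ for some $s$.
\end{proof}

Varieties are reduced, and components are taken over $\Fb$. In the next four lemmas, $D\geq1$ is an integer. The first is a form of B\'ezout's inequality (cf.\ \cite{HS80}).

\begin{lemma}\label{lem:bezout}
Let $\deg_D(V)$ be the sum of $\deg(V')D^{\dim V'}$ over the components $V'$ of a variety $V$. If $Z$ is a $D$-variety, then $\deg_D(V\cap Z)\le\deg_D(V)$. In particular, the one-dimensional components of $Z$ have total degree at most $D^{t-1}$.
\end{lemma}
\begin{proof}
Impose the equations one at a time. Each component $V'$ is either kept, or replaced by components of dimension $\dim V'-1$ and total degree at most $D\deg V'$. For the last claim take $V=\Fb^t$.
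\end{proof}

The next two lemmas are versions of results of Chardin and Philippon \cite{CP99}. We include proofs, using Wiebe's lemma \cite[Section~2.3]{BH93}. It says the following. Let $\cO$ be a regular local ring with regular parameters $y_1,\dots,y_t$. If $G_a=\sum_bG_{ab}y_b$, $a\in[t]$, is a system of parameters, then $\det(G_{ab})\notin(G_1,\dots,G_t)$.

\begin{lemma}\label{lem:sep}
Let $z$ be an isolated point of a $D$-variety $Z$. Some $F\in\Fb[X_1,\dots,X_t]$ of degree at most $tD$ satisfies $F(z)=1$ and vanishes on $Z\setminus\{z\}$.
\end{lemma}
\begin{proof}
Take $t$ general linear combinations $G_1,\dots,G_t$ of the equations of $Z$. Then $z$ is isolated among their common zeros. So $G_1(Y),\dots,G_t(Y)$ is a system of parameters in the local ring $\cO$ of $\Fb[Y_1,\dots,Y_t]$ at $z$. Write
\[
G_a(Y)-G_a(X)=\sum_bG_{ab}(X,Y)(Y_b-X_b),\qquad\deg G_{ab}<D,
\]
and let $\Delta(X,Y)=\det(G_{ab})$.

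For $w\in Z$, Cramer's rule gives $\Delta(w,Y)(Y_b-w_b)\in(G_1,\dots,G_t)$ for all $b$. If $w\ne z$, then some $Y_b-w_b$ is a unit of $\cO$, so $\Delta(w,Y)=0$ in $\cO/(G_1,\dots,G_t)$. By Wiebe's lemma, $\Delta(z,Y)\neq0$ in this quotient. Choose a linear functional $\lambda$ on the quotient with $\lambda(\Delta(z,Y))=1$. Applying $\lambda$ to the coefficients of $\Delta$ as a polynomial in $X$ gives $F$.
\end{proof}

Let $\HF_W(\ell)$ be the dimension of the space of restrictions to $W$ of polynomials of degree at most $\ell$.

\begin{lemma}\label{lem:hilbert}
Let $W$ be a union of $j$-dimensional components of a $D$-variety $Z$, where $j\ge1$. For $\ell\ge tD$, we have $\HF_W(\ell)\ge\deg(W)\binom{\ell-tD+j}{j}$.
\end{lemma}
\begin{proof}
Take general affine forms $\pi_1,\dots,\pi_j$. By Bertini's theorem, their common zero set $\Lambda$ meets $W$ transversally in $\deg W$ smooth points $w_a$, none of which lies on another component of $Z$. These points are isolated in the $D$-variety $Z\cap\Lambda$. Lemma~\ref{lem:sep} gives polynomials $F_a$ of degree at most $tD$ with $F_a(w_a)=1$ and $F_a(w_b)=0$ for $b\ne a$.

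It suffices to show that $\sum_aF_a\,h_a(\pi_1,\dots,\pi_j)$ is nonzero on $W$ whenever the polynomials $h_a$ are not all zero. Choose $a$ so that $h_a$ has the least order of vanishing at the origin. The $\pi_i$ are local coordinates on $W$ at $w_a$. At this point the $a$-th term vanishes to exactly that order, and all other terms vanish to higher order.
\end{proof}

\begin{lemma}\label{lem:genus}
Let $\Gamma$ be a union of $\nu$ one-dimensional components of a $D$-variety. Suppose that it has degree $\delta$ and $\sigma$ singular points, and that its components have geometric genera $g_1,\dots,g_\nu$. Then $\sigma+\sum_ig_i\le tD\delta$.
\end{lemma}
\begin{proof}
For large $\ell$, $\HF_\Gamma(\ell)$ is the Euler characteristic of $\cO(\ell)$ on the projective closure of $\Gamma$. Normalization increases this by at least one for each singular point. So Riemann--Roch gives $\HF_\Gamma(\ell)\le\delta\ell+\nu-\sum_ig_i-\sigma$. Lemma~\ref{lem:hilbert} gives $\HF_\Gamma(\ell)\ge\delta(\ell-tD+1)$. Finally, $\nu\le\delta$.
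\end{proof}

We also use standard facts about an irreducible curve $\Gamma$ of degree $\delta$ and geometric genus $g$, with smooth projective model $\widetilde\Gamma$ (see \cite{Sti09}). We have $g\le\delta^2$. A polynomial of degree $D$ has at most $D\delta$ poles on $\widetilde\Gamma$, counted with multiplicity. A nonzero function has as many zeros as poles, and the divisor of a nonzero differential has degree $2g-2$. If $\Gamma$ is defined over $\F_q$, then $\widetilde\Gamma$ has at least $q^a-2gq^{a/2}$ points over $\F_{q^a}$, by the Hasse--Weil bound.

\section{Achieving Product Expansion on Evasive Grids}\label{sec:evasive}

This section is deterministic and places no restriction on the field. It reduces product expansion to the following property.

\begin{defn}[Evasive grid]
An irreducible curve $\Gamma\subseteq\Fb^t$ is \emph{admissible} if it is defined over $\F_q$, it is a component of an $n$-variety, and at least two coordinates are nonconstant on it. Let $N(\Gamma,A)$ be the number of smooth points of $\Gamma$ in $A$. For an integer $m\ge1$, put $K_m=6(24m)^6$. The grid $A$ is \emph{$m$-evasive} if every admissible curve of degree $\delta$ and geometric genus $g$ satisfies
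\[
N(\Gamma,A)\le\frac{n\delta}{m}+K_m\,g.
\]
\end{defn}

Inequalities of this shape are known for rational points \cite{SV86} and for roots of unity \cite{CZ13}. Subgrids of an $m$-evasive grid are $m$-evasive, since we can embed a curve by fixing the missing coordinates at grid values.

\subsection{Interpolation on sparse sets}

\begin{thm}\label{thm:interp}
For all $t\ge1$ and $\eps\in(0,1)$, there are $\theta>0$, $m_0$, and $n_0$ with the following property. If $n\ge n_0$ and $A$ is $m$-evasive for all $m\le m_0$, then every $\theta$-sparse set $M\subseteq A$ is $\eps n$-independent.
\end{thm}
\begin{proof}
We induct on $t$. For $t=1$, take $\theta=\eps$. Let $t\ge2$.

\medskip\noindent\emph{Parameters.}
Put $\gamma=1/(2^tt^2t!)$ and $\eps_t=\eps/t$. For $i=t-1,\dots,0$, choose an integer $m_i\ge8/(\gamma\eps_{i+1})$, and then $\eps_i>0$ with $(K_{m_i}+1)t\eps_i\le\gamma\eps_{i+1}/8$. Let $D_i=\lfloor\eps_in\rfloor$. For large $n$ we have $D_i\ge\eps_in/2$ and $D_i\geq 1$, so
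\begin{equation}\label{eq:scales}
D_{i+1}\ge2tD_i\qquad\text{and}\qquad\frac{n}{m_i}+(K_{m_i}+1)tD_i\le\frac{\gamma D_{i+1}}2.
\end{equation}
Apply the induction hypothesis with $\eps_*=\gamma\eps_0^2/8$ to get $\theta_*$. Put $D_*=\lfloor\eps_*n\rfloor+1$ and $\theta=\min(\theta_*,\gamma\eps_0/2)$. For large $n$,
\begin{equation}\label{eq:small}
nD_*\le\gamma D_0^2,\qquad D_*\le D_0,\qquad\theta n\le\gamma D_0.
\end{equation}
Take $m_0$ in the statement larger than all the integers just chosen and the one supplied by the induction.

\medskip\noindent\emph{Finding persistent components.}
Suppose a $\theta$-sparse set $M$ is not $\eps n$-independent. Then a nonzero $c\in\F_q^M$ is orthogonal to all polynomials of degree at most $\eps n$. Replace $M$ by the support of $c$. Let $Z_i$ be the common zero set of all polynomials of degree at most $D_i$ that vanish on $M$. Each $Z_i$ is defined over $\F_q$, and $M\subseteq Z_t\subseteq\dots\subseteq Z_0$.

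No $w\in M$ is isolated in $Z_t$. Otherwise Lemma~\ref{lem:sep} gives a polynomial of degree at most $tD_t\le\eps n$ whose inner product with $c$ is $c(w)\ne0$. Hence the $t+1$ local dimensions $\dim_wZ_0\ge\dots\ge\dim_wZ_t$ all lie in $[t]$, and two consecutive ones are equal. So there are $0\le i<t$ and $j\in[t]$ such that $\dim_wZ_i=\dim_wZ_{i+1}=j$ for at least $|M|/t^2$ points $w\in M$.

For such $w$, a $j$-dimensional component of $Z_{i+1}$ through $w$ is also a component of $Z_i$. Let $W$ be the union of all $j$-dimensional common components of $Z_i$ and $Z_{i+1}$. A polynomial of degree at most $D_{i+1}$ that vanishes on $M$ vanishes on $W$, so $|M|\ge\HF_W(D_{i+1})$. Lemma~\ref{lem:hilbert}, applied to $Z_i$, and \eqref{eq:scales} give
\begin{equation}\label{eq:rich}
|M\cap W|\ge\frac{|M|}{t^2}\ge\frac{\deg(W)}{t^2}\cdot\frac{(D_{i+1}/2)^j}{j!}\ge\gamma\deg(W)D_{i+1}^j.
\end{equation}

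\medskip\noindent\emph{Case 1: $j\ge2$.}
By \eqref{eq:rich}, some component $V$ of $W$ has $|M\cap V|\ge\gamma\deg(V)D_{i+1}^j$. Choose a coordinate $X_s$ that is nonconstant on $V$. For $\alpha\in A_s$, the slice $M\cap\{X_s=\alpha\}$ is a $D_*$-variety, by induction and Lemma~\ref{lem:cut}. The variety $V\cap\{X_s=\alpha\}$ is empty, or has pure dimension $j-1$ and degree at most $\deg V$. By Lemma~\ref{lem:bezout}, the slice has at most $\deg(V)D_*^{j-1}$ points on $V$. Summing over $\alpha$ and using \eqref{eq:small}, we get
\[
\gamma D_{i+1}^j\le nD_*^{j-1}\le\gamma D_0^j,
\]
a contradiction.

\medskip\noindent\emph{Case 2: $j=1$.}
The Frobenius map of $\F_q$ permutes the components of $W$. By \eqref{eq:rich}, the union $\Gamma$ of some orbit has $|M\cap\Gamma|\ge\gamma\delta D_{i+1}$, where $\delta=\deg\Gamma$. By Lemma~\ref{lem:genus}, $\Gamma$ has at most $tD_i\delta$ singular points. So $M$ contains at least $(\gamma D_{i+1}-tD_i)\delta>0$ smooth points of $\Gamma$.

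A smooth $\F_q$-point lies on exactly one component, which Frobenius must then fix. Thus $\Gamma$ is irreducible and defined over $\F_q$. Its genus is at most $tD_i\delta$, again by Lemma~\ref{lem:genus}. It is not an axis-parallel line, because $|M\cap\Gamma|>\theta n$ by \eqref{eq:small}. So two coordinates are nonconstant on $\Gamma$, and $\Gamma$ is admissible. Since $A$ is $m_i$-evasive,
\[
(\gamma D_{i+1}-tD_i)\delta\le\frac{n\delta}{m_i}+K_{m_i}tD_i\delta.
\]
This contradicts \eqref{eq:scales}.
\end{proof}

\subsection{From interpolation to decomposition}\label{sec:decomp}

We first decompose words using slightly larger codes, and then repair the decomposition. Filling in dense parts of the support, and passing to subcodes, are ideas from \cite{KP25}. See \cite{CHLT26} for a related use of polynomial zero sets. Throughout this subsection we assume the following.

\begin{assumption}\label{ass:interp}
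We have $\theta,\eps\in(0,1]$ and $D:=\eps n/2^{t+2}\ge1$. Every $\theta$-sparse subset of every subgrid $A_I$, $\emptyset\ne I\subseteq[t]$, is $D$-independent. Moreover, $C_s=\RS_{r_s}(A_s)^\perp$ with $\eps n\le r_s\le n$.
\end{assumption}

Let $\cL$ be a set of lines. A \emph{decomposition of $c$ along $\cL$ with codes $(C_s)$} is an expression $c=\sum_sa_s$ in which $a_s\in C_s^{(s)}$ is supported on the lines of $\cL$ in direction $s$. Put $C_s'=\RS_{\lceil r_s/2\rceil}(A_s)^\perp\supseteq C_s$.

\begin{lemma}\label{lem:relaxed}
For every $M\subseteq A$, there is a set $\cL_0$ of at most $t2^t\theta^{-t}|M|/n$ lines such that every $c\in\boxplus_sC_s$ supported in $M$ has a decomposition along $\cL_0$ with codes $(C_s')$.
\end{lemma}
\begin{proof}
A \emph{flat of type $I\subseteq[t]$} is a set $A_I\times\{w\}$ with $w\in A_{[t]\setminus I}$. Call it \emph{dense} if it contains at least $(\theta n)^{|I|}$ points of $M$. Call it \emph{maximal} if it is dense and lies in no larger dense flat. Each point of $M$ is a dense flat, so the maximal flats cover $M$.

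Let $M_I\subseteq A_{[t]\setminus I}$ index the maximal flats of type $I$. These flats are disjoint, so $|M_I|\le|M|/(\theta n)^{|I|}$. Each contains $|I|n^{|I|-1}$ lines. Hence the set $\cL_0$ of all lines inside maximal flats has the claimed size. Also, $M_I$ is $\theta$-sparse. Indeed, more than $\theta n$ of its points on a line in direction $s$ would give a dense flat of type $I\cup\{s\}$, against maximality. So $M_I$ has Lagrange polynomials $U_{I,w}$ of degree at most $D$ in the variables outside $I$. (For $I=[t]$ they are constants.)

\medskip\noindent\emph{A partition of unity.}
Expand the product
\[
1=\prod_{I\subseteq[t]}\Big(U_{I,*}+\sum_{w\in M_I}U_{I,w}\Big).
\]
Each term $G$ has degree at most $2^tD$. It vanishes on all maximal flats, with at most one exception of each type. For each $s$, choose a nonempty set $V_s\subseteq A_s$ of size at most $2^t$ that contains every value at which an exceptional flat fixes coordinate $s$. Let $e_{s,v}(X_s)$, $v\in V_s$, be the univariate Lagrange basis for $V_s$. Then
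\[
G=\sum_{z\in V_1\times\dots\times V_t}G\prod_se_{s,z_s}(X_s),
\]
and the summand indexed by $z$ vanishes on every maximal flat that does not contain $z$.

We have thus written $1$ as a sum of polynomials $G'$ with two properties. Each has degree at most $2^t(D+1)\le\eps n/2$ in every variable. Each comes with a point $z\in A$, and vanishes on all maximal flats that miss $z$.

\medskip\noindent\emph{Decomposing one piece.}
It suffices to decompose $c'=G'c$ for one such $G'$. By \eqref{eq:dual}, $c'\in\boxplus_sC_s'$. It is supported on maximal flats through $z$.

The unit vector at $z_s$ is not in $C_s'$. So there is a projection $\Pi_s$ of $\F_q^{A_s}$ with kernel $C_s'$ that fixes this vector. Let $\Pi_s$ act on every line in direction $s$. These operators commute and $\Pi_t\cdots\Pi_1c'=0$, so
\[
c'=\sum_s(1-\Pi_s)\Pi_{s-1}\cdots\Pi_1c'.
\]
The $s$-th term lies in $(C_s')^{(s)}$. For a flat $\Lambda\ni z$, every $\Pi_s$ preserves the space of words supported on $\Lambda$. It acts as the identity on that space if $\Lambda$ fixes coordinate $s$. Write $c'$ as a sum of words, each supported on one maximal flat through $z$. We see that the $s$-th term is supported on maximal flats in which coordinate $s$ is free. These are unions of lines of $\cL_0$ in direction $s$.
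\end{proof}

\begin{lemma}\label{lem:exact}
There is $\kappa=\kappa(t,\eps,\theta)$ with the following property. For every $M\subseteq A$, there is a set $\cL$ of at most $\kappa|M|/n$ lines such that every $c\in\boxplus_sC_s$ supported in $M$ has a decomposition along $\cL$ with codes $(C_s)$.
\end{lemma}
\begin{proof}
We induct on $t$. For $t=1$, a nonzero codeword has weight greater than $\eps n$, so $\kappa=1/\eps$ works. Let $t\ge2$. Assumption~\ref{ass:interp} holds on each $(t-1)$-dimensional subgrid with $\eps/2$ in place of $\eps$ and the same $D$, for any mixture of the codes $C_j$ and $C_j'$. Let $\kappa'=\kappa(t-1,\eps/2,\theta)$.

Start from Lemma~\ref{lem:relaxed}, and replace $C_s'$ by $C_s$ for $s=1,\dots,t$ in turn. Before step $s$, every relevant $c$ has a decomposition $c=\sum_ja_j$ along a set $\cL_{s-1}$ that does not depend on $c$. Its codes are $\widetilde C_j=C_j$ for $j<s$ and $\widetilde C_j=C_j'$ for $j\ge s$.

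Let $\mathcal B=\sum_{j\ne s}\widetilde C_j^{(j)}$. Let $\Pi$ be a projection with kernel $C_s$, acting in direction $s$. It preserves $\mathcal B$. Since $c\in C_s^{(s)}+\mathcal B$ and $c-a_s\in\mathcal B$, we get $\Pi a_s\in\mathcal B$. So each of the $n$ slices $X_s=\alpha$ of $\Pi a_s$ lies in $\boxplus_{j\ne s}\widetilde C_j$. All these slices are supported in the set $M'\subseteq A_{[t]\setminus\{s\}}$ that indexes the lines of $\cL_{s-1}$ in direction $s$.

By induction, one set of at most $\kappa'|M'|/n$ lines serves to decompose every slice. Add a copy of it in each slice to $\cL_{s-1}$, and call the result $\cL_s$. Then $|\cL_s|\le(1+\kappa')|\cL_{s-1}|$, and $\Pi a_s=\sum_{j\ne s}b_j$ with $b_j\in\widetilde C_j^{(j)}$ supported on lines of $\cL_s$ in direction $j$. Replace $a_s$ by $a_s-\Pi a_s\in C_s^{(s)}$, and $a_j$ by $a_j+b_j$ for $j\ne s$. This completes step $s$. In the end, $\kappa=(1+\kappa')^t\,t2^t\theta^{-t}$ works.
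\end{proof}

\subsection{Putting it together}

\begin{thm}\label{thm:det}
For all $t\ge2$ and $\eps\in(0,1)$, there are $\rho>0$, $m_0$, and $n_0$ with the following property. Suppose $n\ge n_0$ and $A$ is $m$-evasive for all $m\le m_0$. Then any GRS codes on $A_1,\dots,A_t$ of dimension at most $(1-\eps)n$ are $\rho$-product-expanding.
\end{thm}
\begin{proof}
After rescaling, the codes are $\RS_{r_s}(A_s)^\perp$ with $r_s\ge\eps n$. Apply Theorem~\ref{thm:interp} to every subgrid, with $\eps/2^{t+2}$ in place of $\eps$. This gives Assumption~\ref{ass:interp} for some $\theta=\theta(t,\eps)$. Now apply Lemma~\ref{lem:exact} with $M$ the support of $c$, and take $\rho=1/\kappa$.
\end{proof}

\section{Achieving Polynomial Alphabet Size}

It remains to show that random grids are evasive. Fix $t\ge2$ and $m\ge1$, and put
\[
d=(24m)^2-1,\qquad h=48mn.
\]
\begin{assumption}\label{ass:field}
We have $q\le2^n$ and $p\ge n^{t-1}\log q$, and $n$ is sufficiently large in terms of $t$ and $m$.
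\end{assumption}
It follows that $q\ge n$ and $p\ge n\log n$, and so $p>\max(h,d^2,n^{t-1})$. By Lemma~\ref{lem:bezout}, an admissible curve has degree $\delta\le n^{t-1}<p$.

In the next two subsections, fix an index $s$ and a product $A'=A_1'\times\dots\times A_t'$ of subsets of $\F_q$ of size at most $n$. Later, $A'$ will be the grid with the bank removed. Call an admissible curve \emph{rich} if $X_s$ is nonconstant on it and
\begin{equation}\label{eq:richdef}
N(\Gamma,A')>\frac{n\delta}{3m}+K_m\,g.
\end{equation}

\subsection{Differential equations for rich curves}

The following interpolation step uses the substitution of \cite{BCPZZ26}. Call $Q\in\F_q[X,Y_0,\dots,Y_d]$ \emph{small} if its degree is less than $h$ in each of $X$ and $Y_0$, and less than $d^2$ in each of $Y_1,\dots,Y_d$.

\begin{lemma}\label{lem:Q}
For each $s'\ne s$, there is a nonzero small $Q_{s'}$ such that, for all $(\alpha,\beta)\in A_s'\times A_{s'}'$,
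\begin{equation}\label{eq:local}
Q_{s'}\Big(\alpha+T,\ \beta-\sum_{j=1}^d(-T)^jY_j,\ Y_1,\dots,Y_d\Big)\equiv0\pmod{T^{d+1}}.
\end{equation}
\end{lemma}
\begin{proof}
There are $h^2d^{2d}=4n^2(d+1)d^{2d}$ unknown coefficients. Each factor $Y_j$ introduced by the substitution comes with a factor $T$. So, modulo $T^{d+1}$, the left side has degree less than $d^2+d$ in each $Y_j$. Each pair $(\alpha,\beta)$ therefore imposes at most $(d+1)(d^2+d)^d<3(d+1)d^{2d}$ homogeneous linear conditions. There are at most $n^2$ pairs.
\end{proof}

Fix these polynomials, which depend only on $A'$ and $s$. Let $\Gamma$ be a rich curve, and let $x$ and $y$ be the restrictions of $X_s$ and $X_{s'}$ to it. The function $y$ may be constant. The map $x$ has degree at most $\delta<p$, so it is separable and $dx\ne0$. For $0\le j\le d$, put $y_j=\frac1{j!}\frac{d^jy}{dx^j}$. Write $Q[\Gamma]=Q(x,y_0,\dots,y_d)$.

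Let $\fD$ be the zero divisor of $dx$ plus the pole divisor of $y$, on $\widetilde\Gamma$. Since $dx$ has at most $2\delta$ poles, it has at most $2g+2\delta$ zeros. Thus $\deg\fD\le2g+3\delta$.

\begin{lemma}\label{lem:poles}
If $Q$ is small, then $Q[\Gamma]$ has at most $B:=2h\delta+2d^4(2g+3\delta)$ poles, counted with multiplicity.
\end{lemma}
\begin{proof}
Let $v_P$ be the order of vanishing at $P\in\widetilde\Gamma$, and let $R_P=\max(v_P(dx),0)$. For any function $f$, we have $v_P(df/dx)\ge v_P(f)-1-R_P$. If $f$ is regular at $P$, then also $v_P(df/dx)\ge-R_P$.

Outside the support of $\fD$, all $y_j$ are therefore regular. At a point of multiplicity $\fD_P\ge1$ in $\fD$, and for $j\ge1$, we get
\[
v_P(y_j)\ge\min(v_P(y),0)-j(1+R_P)\ge-2j\fD_P.
\]
A monomial of $Q$ has degree less than $d^3$ in $Y_1,\dots,Y_d$. So the pole divisor of $Q[\Gamma]$ is at most $2d^4\fD$ plus $h$ times the pole divisors of $x$ and $y$.
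\end{proof}

Call $P\in\widetilde\Gamma$ \emph{ordinary} for $y$ if it is neither a pole of $x$ nor in the support of $\fD$. At such a point, $T=x-x(P)$ is a local parameter and $y=f(T)=\sum_if_iT^i$ is a power series. Moreover, $y_j$ is the Hasse derivative $f^{[j]}=\sum_i\binom{i+j}{j}f_{i+j}T^i$, and so $y_j(P)=f_j$.

\begin{lemma}\label{lem:ode}
Every rich curve satisfies $Q_{s'}[\Gamma]=0$ for all $s'\ne s$.
\end{lemma}
\begin{proof}
The smooth points of $\Gamma$ in $A'$ give distinct points of $\widetilde\Gamma$ at which $x$ and $y$ are regular. All but at most $2g+2\delta$ of them are ordinary. At an ordinary one, let $\alpha=x(P)$ and $\beta=y(P)$. Taylor's formula gives $\beta=f(T-T)=\sum_{j\ge0}(-T)^jf^{[j]}(T)$. Hence
\[
y\equiv\beta-\sum_{j=1}^d(-T)^jy_j\pmod{T^{d+1}}.
\]
By \eqref{eq:local}, $Q_{s'}[\Gamma]$ vanishes to order at least $d+1$ at $P$. If $Q_{s'}[\Gamma]\ne0$, then comparing zeros and poles gives
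\[
N(\Gamma,A')\le2g+2\delta+\frac{B}{d+1}\le\frac{n\delta}{6m}+9d^3\delta+6d^3g.
\]
Since $n$ is large and $6d^3\le K_m$, this contradicts \eqref{eq:richdef}.
\end{proof}

\subsection{Certificates}

We now describe each rich curve with $O(n)$ bits. Put $u=\lfloor n^t/p\rfloor+1$. By Assumption~\ref{ass:field},
\begin{equation}\label{eq:u}
up>n^t\qquad\text{and}\qquad u\log q\le2n.
\end{equation}

\paragraph{Choosing the equations.}
Fix a rich curve $\Gamma$ and $s'\ne s$. The polynomial $Q_{s'}$ has at most $hd^{2d}$ nonzero iterated partial derivatives in $Y_0,\dots,Y_d$, itself included. Among those $Q$ with $Q[\Gamma]=0$, choose one, $Q^*_{s'}$, obtained by the largest number of differentiations. Lemma~\ref{lem:ode} shows that a choice exists.

Since $x$ is nonconstant, $Q^*_{s'}$ involves some $Y_e$. Take the largest such $e$, and let $\Sigma_{s'}=\partial Q^*_{s'}/\partial Y_e$. All individual degrees are less than $p$, so $\Sigma_{s'}$ is a nonzero small polynomial. By maximality, $\Sigma_{s'}[\Gamma]\ne0$.

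\paragraph{Choosing the points.}
We have $g\le n^{2t-2}$ and $q\ge n$. By the Hasse--Weil bound, $\widetilde\Gamma$ has at least $n^{2t+1}$ points over $\F_{q^{5t}}$. Discard those that, for some $s'$, are not ordinary or are zeros of $\Sigma_{s'}[\Gamma]$. By Lemma~\ref{lem:poles}, at most $\delta+t(2g+3\delta+B)\le n^{2t}$ points are discarded. Choose distinct points $P_1,\dots,P_u$ among the rest.

\begin{defn}[Certificate]
The \emph{certificate} of $\Gamma$ consists of the polynomials $Q^*_{s'}$ for $s'\neq s$ and, for each $i\in[u]$, the value $x(P_i)$ and the values $y_0(P_i),\dots,y_d(P_i)$ for every coordinate $y=X_{s'}$ with $s'\ne s$.
\end{defn}

\begin{lemma}\label{lem:determined}
The certificate determines, for each $i\in[u]$, the expansions of all coordinates in $T=x-x(P_i)$ modulo $T^p$.
\end{lemma}
\begin{proof}
Let $\xi=x(P_i)$, and let $f=\sum_lf_lT^l$ be the expansion of $X_{s'}$. The certificate contains $\xi$ and $f_0,\dots,f_e$, and we have $Q^*_{s'}(\xi+T,f,f^{[1]},\dots,f^{[e]})=0$. For $l\ge1$, the coefficient of $T^l$ on the left is
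\[
\Sigma_{s'}(\xi,f_0,\dots,f_e)\binom{l+e}{e}f_{l+e}
\]
plus a polynomial in $\xi,f_0,\dots,f_{l+e-1}$ that depends only on $Q^*_{s'}$ and $l$. The first factor is nonzero by the choice of $P_i$. The binomial coefficient is nonzero when $l+e<p$. So $f_{e+1},\dots,f_{p-1}$ are determined one after another.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $2^{c_1n}$ rich curves, where $c_1$ depends only on $t$ and $m$.
\end{lemma}
\begin{proof}
A certificate lists at most $t(d+1)u$ elements of $\F_{q^{5t}}$. By \eqref{eq:u}, there are at most $(hd^{2d})^t\,2^{10t^2(d+1)n}$ certificates. It suffices to show that at most $n^{t-1}$ curves share one.

Suppose $\Gamma$ and $\Gamma'$ share a certificate. Let $G$ be a polynomial of degree at most $n$ that vanishes on $\Gamma'$. By Lemma~\ref{lem:determined}, its restriction to $\Gamma$ vanishes to order at least $p$ at $u$ distinct points. It has at most $n\delta\le n^t<up$ poles, so it is zero.

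By symmetry, the same polynomials of degree at most $n$ vanish on $\Gamma$ and on $\Gamma'$. Let $Z$ be their common zero set. It is the smallest $n$-variety containing either curve. Both curves are admissible, so both are components of $Z$. By Lemma~\ref{lem:bezout}, $Z$ has at most $n^{t-1}$ one-dimensional components.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:informal}}

We can now run the bank argument.

\begin{lemma}\label{lem:prob}
There is $\mu=\mu(t,m)$ such that the following holds under Assumption~\ref{ass:field}. Let $A_1\subseteq\F_q$ be any $n$-element set. For $s\ge2$, let $A_s$ be a uniformly random $n$-element subset of a set $S_s\subseteq\F_q$ with $|S_s|\ge\mu n$, chosen independently. Then $A$ is $m$-evasive with probability at least $1-2^{-2n}$.
\end{lemma}
\begin{proof}
Fix $s\ge2$ and condition on all $A_{s'}$ with $s'\ne s$. Sample $A_s$ as a uniformly random sequence $(\alpha_1,\dots,\alpha_n)$ of distinct elements of $S_s$. We bound the probability that evasiveness is violated by an admissible curve on which $X_s$ is nonconstant. Every admissible curve has such an index $s\ge2$.

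\medskip\noindent\emph{Heavy values.}
Let $\Gamma$ be an admissible curve on which $X_s$ is nonconstant. For $\alpha\in\F_q$, let $N_\alpha$ count the smooth points of $\Gamma$ with $X_s=\alpha$ and $X_{s'}\in A_{s'}$ for all $s'\ne s$. Then $N_\alpha\le\delta$. Some other coordinate is also nonconstant on $\Gamma$, and it takes each of its $n$ allowed values at most $\delta$ times. So $\sum_\alpha N_\alpha\le n\delta$. Hence the set
\[
H(\Gamma)=\{\alpha\in\F_q:N_\alpha\ge\delta/(2m)\}
\]
has at most $2mn$ elements. It does not depend on $A_s$.

\medskip\noindent\emph{The bank.}
Suppose $N(\Gamma,A)>n\delta/m+K_mg$. The values outside $H(\Gamma)$ contribute at most $n\delta/(2m)$ points, so more than $n/(2m)$ of the $\alpha_i$ lie in $H(\Gamma)$. Let the bank $J\subseteq[n]$ consist of $b=\lceil n/(2m)\rceil$ of their indices. Let $A'$ be obtained from $A$ by removing $\{\alpha_i:i\in J\}$ from $A_s$. This removes at most $b\delta\le2n\delta/(3m)$ points of $\Gamma$. So $\Gamma$ is still rich for $A'$ and $s$, in the sense of \eqref{eq:richdef}.

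\medskip\noindent\emph{The union bound.}
Fix $J\subseteq[n]$ of size $b$, and expose $\alpha_i$ for $i\notin J$. This determines $A'$, and by Lemma~\ref{lem:count} there are at most $2^{c_1n}$ rich curves. Fix one of them, and expose the banked points one at a time. Each is uniform on at least $(\mu-1)n$ elements. So they all land in $H(\Gamma)$ with probability at most $(2m/(\mu-1))^b$.

Summing over $s$, $J$, and the rich curves, for $\mu>2m+1$ the failure probability is at most
\[
t\cdot2^n\cdot2^{c_1n}\cdot\Big(\frac{2m}{\mu-1}\Big)^{n/(2m)}.
\]
This is at most $2^{-2n}$ when $\mu$ is large enough in terms of $t$ and $m$.
\end{proof}

\begin{thm}[Detailed version of Theorem~\ref{thm:informal}]\label{thm:main}
For every integer $t\ge2$ and every $\eps\in(0,1)$, there are $\rho>0$, $\mu$, and $n_0$ such that the following holds. Let $n\ge n_0$, and let $\F_q$ be a field of size $q\le2^n$ and characteristic $p\ge n^{t-1}\log q$. Let $A_1\subseteq\F_q$ be any $n$-element set, and let $S_2,\dots,S_t\subseteq\F_q$ have size at least $\mu n$ (for example, $S_s=\F_q$). For $s\ge2$, choose an $n$-element subset $A_s\subseteq S_s$ uniformly and independently at random.

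Then, with probability at least $1-2^{-n}$, every tuple $(C_1,\dots,C_t)$ in which $C_s$ is a GRS code on $A_s$ of dimension at most $(1-\eps)n$ is $\rho$-product-expanding. In particular, if all dimensions lie in $[\eps n,(1-\eps)n]$, this remains true when any of the codes are replaced by their duals.
\end{thm}
\begin{proof}
Take $\rho$ and $m_0$ from Theorem~\ref{thm:det}, and let $\mu$ be the largest constant in Lemma~\ref{lem:prob} over $m\le m_0$. For large $n$, the grid is $m$-evasive for all $m\le m_0$, except with probability at most $m_02^{-2n}\le2^{-n}$. Theorem~\ref{thm:det} then applies to all the tuples at once. The dual of a GRS code on $A_s$ is a GRS code on $A_s$, which gives the last claim. The choice $S_s=\F_q$ is allowed because $q\ge n\log n\ge\mu n$ for large $n$.
\end{proof}

\end{document}
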